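\documentclass{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\SW}{\text{SW}}
\newcommand{\m}{\mathcal}

\title{The Price of Anarchy of Polymatrix Coordination Games, One Player at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Rahn and Sch\"afer proved that the price of anarchy of $\alpha$-approximate
$k$-equilibria in $n$-player polymatrix coordination games with individual
preferences is at most $2\alpha(n-1)/(k-1)$, and gave nearly matching lower
bounds. We give a short proof of their theorem. The upper bound follows by
induction on $n$ from one inequality, obtained by freezing a single player at
his equilibrium strategy. No coalition has to be ordered or counted. For the
lower bounds one star suffices, and it meets the upper bound for all $\alpha$,
$k$ and $n$.
\end{abstract}

\section{Introduction}

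A \emph{polymatrix coordination game with individual preferences} is played by
the $n$ nodes of an undirected graph $G=(N,E)$. Player $i$ picks a strategy
$s_i$ from a finite set $S_i$ and values this choice at $q^i(s_i)\ge 0$. In
addition, each edge $\{i,j\}$ pays the same amount $q^{ij}(s_i,s_j)\ge 0$ to
both of its endpoints. With $N_i$ denoting the set of neighbors of $i$, his
payoff under the joint strategy $s=(s_j)_{j\in N}$ is therefore
\[
p_i(s) := q^i(s_i)+\sum_{j\in N_i} q^{ij}(s_i,s_j).
\]

Nash equilibria of such games can be arbitrarily inefficient, since a valuable
edge may pay only if both endpoints move. Rahn and Sch\"afer~\cite{RS}
determined how much is gained when up to $k$ players can move together, which
they do if each of them multiplies his payoff by more than $\alpha$. Their main
theorem \cite[Theorem~4]{RS} places the price of anarchy of the resulting
\emph{$(\alpha,k)$-equilibria} between
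\begin{equation}\label{eq:RS}
2\alpha\,\frac{n-1}{k-1}+1-2\alpha
\qquad\text{and}\qquad
2\alpha\,\frac{n-1}{k-1},
\end{equation}
and states that the upper bound is tight when $k=n$.

\paragraph{Our contributions.}
We give a simpler, self-contained proof of the whole theorem.
\begin{enumerate}
\item \emph{Upper bound:} The bound serves as its own induction hypothesis. The
only quantities in the proof are payoffs and social welfare.
\item \emph{Lower bound:} A star replaces both constructions of~\cite{RS} and
shows that the upper bound in \eqref{eq:RS} is always attained.
\end{enumerate}

\paragraph{Related work.}
For $\alpha=1$, the upper bound was obtained by Apt et al.~\cite{Apt} for
unweighted coordination games on graphs and by Feldman and Friedler~\cite{FF}
for clustering games. The case $(\alpha,k)=(1,n)$ falls under the coalitional
smoothness framework of Bachrach et al.~\cite{BSTV}. That framework builds on
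work of Epstein, Feldman and Mansour~\cite{EFM}, and orders the players by
repeatedly removing one who blocks the move to an optimum. Kleer and
Sch\"afer~\cite{KS} give bounds in terms of the maximum degree.

Aloisio et al.~\cite{AFKV,AFV} extend the model to payoffs from distant edges
and to hypergraphs. As we recall these papers (we have not rechecked the
details), they prove matching bounds, by ordering and counting coalitions on
one side and by star-shaped instances on the other. We therefore claim no
novelty for the exact value or for the use of a star. We have not seen the
inductive proof of the upper bound elsewhere.

\paragraph{Our techniques.}
The proof in~\cite{RS} introduces payoffs restricted to a coalition, orders each
coalition of size $k$ by successive blocking players, and adds up restricted
payoffs along this order. It then sums over all these coalitions and counts how
often each payoff, preference and edge occurs.

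We use instead that the class of games is closed under freezing a player,
because his edges turn into preferences of his neighbors. The bound for $n-1$
players then gives one inequality per player. If $n\le k$ we use one of these
inequalities, and if $n>k$ we use their sum. The induction thereby does the
work of both the ordering and the counting. Games with frozen players occur in
\cite[Section~6]{RS} for another purpose, namely imposing strategies. Summing
over single-node deletions is a standard device of extremal graph theory, in
the spirit of Katona, Nemetz and Simonovits~\cite{KNS}.

\section{Preliminaries}

Throughout, a \emph{game} is a polymatrix coordination game with individual
preferences, $\alpha\ge 1$ is real and $k\ge 1$ is an integer. We write $s_{-i}$
for the joint strategy $s$ with the entry of player $i$ left out. The
\emph{social welfare} of $s$ is $\SW(s):=\sum_{i\in N}p_i(s)$.

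A joint strategy $t\ne s$ is a \emph{deviation} from $s$ of the coalition
$K=\{i\in N \mid t_i\neq s_i\}$. It is \emph{$(\alpha,k)$-improving} if
$|K|\le k$ and $p_i(t)>\alpha p_i(s)$ for all $i\in K$. If $s$ admits no such
deviation, it is an \emph{$(\alpha,k)$-equilibrium}. For $k=n$ one speaks of an
\emph{$\alpha$-approximate strong equilibrium}. The definition also makes sense
for $k>n$, and we use it in that range during the induction.

The \emph{$(\alpha,k)$-price of anarchy} of $n$-player games is the supremum of
$\SW(t)/\SW(s)$ over all such games, all their $(\alpha,k)$-equilibria $s$ and
all their joint strategies $t$ with $\SW(t)>0$. A positive number divided by
zero is read as $\infty$.

\section{Inefficiency}

Since $1-2\alpha<0$, the following statement contains both bounds in
\eqref{eq:RS} as well as the tightness claim.

\begin{theorem}\label{thm:main}
Let $n\ge 2$ and $1\le k\le n$. The $(\alpha,k)$-price of anarchy of $n$-player
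games equals $2\alpha(n-1)/(k-1)$. In particular, it equals $2\alpha$ for
$\alpha$-approximate strong equilibria.
\end{theorem}

\begin{proof}[upper bound]
For $k=1$ there is nothing to show, so fix $k\ge2$. Put $\rho_n:=2\alpha$ for
$n\le k$ and $\rho_n:=2\alpha(n-1)/(k-1)$ for $n\ge k$. We prove by induction on
$n\ge 0$ that
\[
\SW(t)\le\rho_n\,\SW(s)
\]
for every $(\alpha,k)$-equilibrium $s$ and every joint strategy $t$ of an
$n$-player game. For $n=0$ both sides vanish.

Let $n\ge1$ and \emph{freeze} any player $i$ at $s_i$: delete him, and add
$q^{ij}(s_i,\cdot)$ to the preference function of each neighbor $j$. This yields
a game with $n-1$ players in which a joint strategy $x_{-i}$ pays
$p_j(s_i,x_{-i})$ to player $j$. Hence $s_{-i}$ is an $(\alpha,k)$-equilibrium
of the new game, with welfare $\SW(s)-p_i(s)$. The welfare of $t_{-i}$ in the
new game is at least $\SW(t)-2p_i(t)$. Indeed, compared with $t$, the payoff
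$p_i(t)$ disappears, and the neighbors of $i$ together lose at most
$\sum_{j\in N_i}q^{ij}(t_i,t_j)\le p_i(t)$. So, by induction,
\begin{equation}\label{eq:key}
\SW(t)-2p_i(t)\;\le\;\rho_{n-1}\big(\SW(s)-p_i(s)\big)
\qquad\text{for every } i\in N.
\end{equation}

If $n\le k$, some player $i$ has $p_i(t)\le\alpha p_i(s)$, as otherwise $t$
would be an $(\alpha,k)$-improving deviation from $s$. Since
$\rho_{n-1}=2\alpha$, inequality \eqref{eq:key} for this player gives
$\SW(t)\le2\alpha\,\SW(s)$.

If $n>k$, we sum \eqref{eq:key} over all players and get
\[
(n-2)\,\SW(t)\;\le\;2\alpha\,\frac{n-2}{k-1}\,(n-1)\,\SW(s).
\]
Dividing by $n-2>0$ completes the induction.
\qed
\end{proof}

\begin{proof}[lower bound]
Take a star with $n-1$ leaves and give every player the strategies $0$ and $1$.
An edge pays $\alpha$ if both endpoints choose $1$, and nothing otherwise. The
center has preference $k-1$ for strategy $0$. All other preferences are zero.

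Let everybody choose $0$, so that the center earns $k-1$ and the leaves earn
nothing. Suppose a coalition $K$ with $|K|\le k$ switches to $1$. If $K$ does
not contain the center, its members still earn nothing. If it does, the center
earns $\alpha(|K|-1)\le\alpha(k-1)$. So this is an $(\alpha,k)$-equilibrium with
welfare $k-1$, whereas the welfare is $2\alpha(n-1)$ when everybody chooses $1$.
\qed
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}. We close with two side
remarks.

\begin{remark}
The star uses an individual preference, which \cite[Theorem~4]{RS} permits but
the examples in~\cite{RS} do not need. The lower bounds stated there also follow
without preferences, by doubling the center. For $n\ge3$ and $k\ge2$, join two
centers to each of $n-2$ leaves by edges as above. In place of the preference,
add an edge between the centers that pays $a$ if both choose $0$, pays $b$ if
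both choose $1$, and pays nothing otherwise. Start again with everybody
choosing $0$. For $(a,b)=(k-1,\alpha)$, a center deviating in a coalition of
size at most $k$ earns at most $\alpha a$, and the welfare ratio is
\[
\alpha\,\frac{2n-3}{k-1}\;\ge\;2\alpha\,\frac{n-1}{k-1}-\alpha
\;\ge\;2\alpha\,\frac{n-1}{k-1}+1-2\alpha .
\]
For $(a,b)=(n-2,0)$, a center deviating in any coalition earns at most
$\alpha a$, and the ratio is $2\alpha$.
\end{remark}

\begin{remark}
The estimate behind \eqref{eq:key} also shows that $(\alpha,k)$-equilibria exist
in every game when $\alpha\ge2$ \cite[Theorem~1]{RS}. If a coalition $K$
deviates from $s$ to $t$, the other players lose only on edges to $K$, and hence
lose at most $\sum_{i\in K}p_i(s)$ in total. Thus
\[
\SW(t)-\SW(s)\;\ge\;\sum_{i\in K}\big(p_i(t)-2p_i(s)\big).
\]
For $\alpha\ge2$, every $(\alpha,k)$-improving deviation therefore raises the
welfare, and any sequence of such deviations must end.
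\end{remark}

\end{document}
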